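# A short proof of Grothendieck duality in rigid-analytic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Soor's duality theorem for Ind-Banach quasi-coherent sheaves on derived rigid spaces, in its full generality. The analytic input is that the shift operator is invertible modulo compact operators. The dualizing object is identified with volume forms by means of the top Tor group of the diagonal, with no deformation to the normal cone.

**Contents.** 1. Introduction. 2. Recollections. 3. Local structure of morphisms. 4. Quasi-compact supports. 5. Suave morphisms. 6. Duality.

## 1. Introduction

**1.1.** Serre's duality theorem [Ser55] was extended by Grothendieck to families of algebraic varieties and to quasi-coherent coefficients [Har66]. For coherent sheaves on rigid spaces, duality is due to Chiarellotto, van der Put and Beyer [Chi90, vdP92, Bey97]. Arbitrary coefficients require a derived category of complete modules. With condensed modules, duality theorems were proved by Clausen–Scholze [CS26] and Rodríguez Camargo [RC24, RC26]. With the Ind-Banach modules of Ben-Bassat–Kelly–Kremnizer [BKK24], duality was proved by Soor [Soo26]. This article gives a simpler proof of Soor's theorem.

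**1.2.** Fix a complete, non-trivially valued non-Archimedean field $K$. Its characteristic and value group are arbitrary. We use the six-functor formalism $\operatorname{QCoh}$ of [Soo25] on sheaves over the site of derived affinoid spaces. Its value on an affinoid is
$$\operatorname{QCoh}(\operatorname{Spec}A)=\operatorname{Mod}_A\mathscr V,\qquad \mathscr V:=D(\operatorname{IndBan}_K),$$
and $E$ denotes its class of $!$-able morphisms. All functors are derived, and tensor products in $\mathscr V$ are completed.

**Theorem 1.1** ([Soo26, Theorem 1.2]). *The following hold for a morphism $f:X\to Y$ of derived rigid spaces.*

*(i) A taut $f$ lies in $E$.*

*(ii) For $f$ quasi-compact and quasi-separated (qcqs), $f_!\simeq f_*$ canonically.*

*(iii) A quasi-smooth Zariski-closed immersion $f$ is suave.*

*(iv) For $f$ étale and partially proper, $f^!\simeq f^*$ canonically.*

*(v) For $f$ smooth of dimension $d$ and Kiehl partially-proper, $f$ is suave and $f^!\simeq f^*\otimes\det(\mathbf L_{X/Y})[d]$ canonically.*

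**1.3.** The terminology is as follows. Write $f_0:X_0\to Y_0$ for the classical truncation, and $f_S:X_S\to S$ for the base change along $S\to Y$.

A space is *taut* if it is quasi-separated and its quasi-compact opens have quasi-compact closure. A morphism is taut if preimages of taut opens are taut. It is *partially proper* if $f_0$ is separated and universally specializing [Hub96].

It is *Kiehl partially-proper* if $f_0$ is separated and, after base change of $f_0$ to any classical affinoid $S$, the source is covered by affinoids $U'$ with $U'\Subset_S U$ for some affinoid open $U$. This notation means that some closed immersion $U\to S\times\mathbf D^n$ over $S$ carries $U'$ into $S\times\mathring{\mathbf D}^n$. Here $\mathbf D^n$ and $\mathring{\mathbf D}^n$ are the closed and open unit polydisks.

A *Zariski-closed immersion* is a representable morphism given over each affinoid by a map that is surjective on $H^0$. It is *quasi-smooth* if its conormal sheaf $\mathcal N:=\mathbf L_{X/Y}[-1]$ is locally free of finite rank. A morphism is *smooth of dimension $d$* if $f_0$ is smooth and $\mathbf L_{X/Y}$ is locally free of rank $d$. It is *étale* if $f_0$ is étale and $\mathbf L_{X/Y}=0$.

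Finally, $\det$ is the top exterior power, that is, the operation induced by $\det:\mathrm{GL}_n\to\mathrm{GL}_1$. Suave morphisms are recalled in Paragraph 2.4.

**1.4.** The proof in [Soo26] treats partially proper open immersions, finite étale maps, étale maps and the open disk in turn. It then computes $f^!1$ by deformation to the normal cone, as do [CS26, RC26]. That step uses an auxiliary topos of nonconnective affines, a second six-functor formalism, derived Weil restriction and Rees algebras, and computations on $\mathbf A^1/\mathbf G_m$ and $B\mathrm{GL}_n$.

We replace all of this by three observations.

* If $\overline V\subseteq U$ for quasi-compact opens $V,U$, then $f^!$ and $(f|_U)^!$ agree on $V$. This excision property follows from Mayer–Vietoris, and it also gives (i).
* Suaveness reduces to the invertibility of $f^!1\otimes f^*N\to f^!N$. For the closed disk, the cone of this map is a space of bounded operators modulo compact operators. The coordinate acts invertibly on it, so it is supported on the unit circle.
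* For a regular surjection $C\to B$ of codimension $n$, the top Tor group gives a map $\det\mathcal N[n]\to B\otimes_CB$. This map extends to derived rings by sifted colimits, and it identifies the dualizing object.

Part (iv) becomes the case $d=0$ of (v). No result of [Soo26] is used.

**1.5.** Several ingredients are borrowed. The exhaustion by quasi-compact opens and the use of closed immersions into polydisks follow [Soo26]. Part (ii) was first proved in [Soo25]. The principle that the error term for the disk lives on its boundary comes from Clausen and Scholze's treatment of the affine line [CS26], and the fact about the shift is familiar from Toeplitz operators. Lemma 3.2 adapts [KR25, Proposition 2.3.8].

The reduction to the diagonal goes back to Verdier [Ver69]. Over a discrete base, Hochschild homology has been used to identify the dualizing object of a smooth scheme by Lipman, Neeman and others; see [Nee18] and [Jia23]. The latter also uses the linearity argument of Lemma 5.1. Extending a truncation by sifted colimits is the standard construction of the Hochschild–Kostant–Rosenberg filtration [BMS19, §2.2]. An algebraic counterpart of Proposition 6.2 is [HL20, Lemma B.0.2].

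**1.6.** In §2 we list the foundational facts that we quote. In §3 we produce local equations and local coordinates. In §4 we prove (i) and (ii). In §5 we prove (iii) and the suaveness in (v). In §6 we compute the dualizing object, which completes (iv) and (v).

## 2. Recollections

**2.1.** For this paragraph and the next, see [BKK24] and [Soo25, §§2.1, 3.1].

The category $\mathscr V$ has a left and right complete $t$-structure. The Banach spaces $c_0(I)$ are flat compact projective generators, and $c_0(I)\otimes c_0(J)=c_0(I\times J)$. Strict short exact sequences of Banach spaces are fiber sequences. Restriction of scalars along $K[T]\to K\langle T\rangle$, or along a rational localization, is fully faithful.

The fine bornology gives a colimit-preserving functor from animated $K$-algebras to connective derived algebras in $\mathscr V$, compatible with modules and cotangent complexes. We suppress it from the notation. Its right adjoint is written $C\mapsto\underline C$; on underlying complexes it is $R\operatorname{Hom}(K,-)$. We put $C/^{\mathbf L}(t_1,\dots,t_n):=C\otimes_{K[t_1,\dots,t_n]}K$, whose underlying module is the Koszul complex.

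**2.2.** A derived affinoid algebra is a connective derived algebra $A$ in $\mathscr V$ with $H^0A$ affinoid and each $H^jA$ finitely generated over $H^0A$. A map $A\to A'$ is a rational localization if it is one on $H^0$ and $H^jA'=H^jA\otimes_{H^0A}H^0A'$ for all $j$.

Truncation preserves fiber products. Open subspaces of a derived rigid space $X$ correspond to open subsets of the adic space $|X|:=|X_0|$. When $X$ is affinoid, rational subspaces of $X$ and $X_0$ correspond.

**2.3.** The cotangent complex $\mathbf L_{X/Y}$ restricts to $\mathbf L_{B/A}$ on affinoid opens and satisfies base change and transitivity [KKM22, BKK24]. For $A\to A\langle T_1,\dots,T_n\rangle$ it is free of rank $n$.

Let $C\to B$ be a map of connective derived algebras that is surjective on $H^0$, with fiber $I$. We need the Hurewicz theorem in the following form [BKK24, Theorem 2.1.21, Corollary 2.1.27].

* **(C1)** $\mathbf L_{B/C}[-1]$ is connective, and $H^{-1}(\mathbf L_{B/C})\cong H^0(B\otimes_CI)$ naturally.
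* **(C2)** If $H^0C\to H^0B$ is an isomorphism and $\mathbf L_{B/C}=0$, then $C\simeq B$.

**2.4.** Besides base change and the projection formula, we use the following general properties of the formalism.

* **(S1)** $\operatorname{QCoh}$ takes colimits of sheaves to limits. Representable morphisms lie in $E$, are prim, and satisfy $f_!\simeq f_*$. A morphism lies in $E$ if all its base changes to affinoids do, or if its restrictions to a universal $!$-cover of the source do. These properties come from the construction [Soo25, §3.1.5], [HM24, Theorem 3.4.11].
* **(S2)** Primness is stable under base change and can be checked over affinoids. If $f$ is prim, with diagonal $\Delta$ and projections $p_1,p_2:X\times_YX\to X$, then $f_*$ commutes with base change and $f_*\simeq f_!(p_{2*}\Delta_!1\otimes-)$. If $\pi$ is prim and $\pi_*1$ is descendable, then $\pi$ is a universal $!$-cover, and primness of $f\pi$ implies that of $f$. See [HM24, 4.4.6, 4.5.7, 4.5.9, 4.5.11, 4.5.13, 4.7.4, 4.7.5].
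* **(S3)** A morphism $f\in E$ is suave if and only if the base change map $p_1^*f^!1\to p_2^!1$ is an equivalence. In that case $f^!\simeq f^!1\otimes f^*$. See [HM24, 4.4.5, 4.5.11].

**2.5.** We also use three facts about classical rigid spaces.

* **(R1)** Taut morphisms are stable under base change, and partially proper morphisms are taut [Hub96, 5.1.3, 5.1.4].
* **(R2)** In a quasi-separated space, the closure of a quasi-compact open consists of the specializations of its points [Stacks, Tag 0903]. Every point is a specialization of a rank one point.
* **(R3)** Let $f$ be a partially proper étale morphism of taut spaces, and $x$ a rank one point of the source. Then some open neighbourhood of $x$ is finite over a Berkovich-open neighbourhood of $f(x)$ [Hub96, proof of Proposition 8.3.4, claim (a)].

## 3. Local structure of morphisms

**3.1.** The first lemma lets us lift coordinates from the classical truncation.

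**Lemma 3.1.** *Let $U$ be a derived rigid space with $U_0$ affinoid. Then $U$ is affinoid, and every morphism $U_0\to\mathbf D^n$ extends to $U$.*

*Proof.* Choose a finite cover by affinoid opens whose truncations are rational in $U_0$. Their intersections $U_J$ are affinoid, and $B:=\Gamma(U,\mathcal O)$ is the finite limit of the $\mathcal O(U_J)$. For each $j$, the modules $H^j\mathcal O(U_J)$ glue to a coherent sheaf $\mathcal H^j$ on $U_0$. By the theorems of Tate and Kiehl, its alternating Čech complex resolves the finitely generated module $\Gamma(U_0,\mathcal H^j)$. The resolution is strict by the open mapping theorem, so $H^jB=\Gamma(U_0,\mathcal H^j)$. Hence $B$ is a derived affinoid algebra and the maps $B\to\mathcal O(U_J)$ are rational localizations. This gives $U\simeq\operatorname{Spec}B$.

Given $K\langle T\rangle\to H^0B$, lift the image of $T$ to get $K[T]\to B$. Consider the map $M\to K\langle T\rangle\otimes_{K[T]}M$. It is an equivalence for $M=H^jB$, hence for the truncations $\tau^{\geqslant j}B$. For $M=B$ its cone is therefore arbitrarily connective, and so zero. Thus $K[T]\to B$ extends to $K\langle T\rangle$. ∎

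In particular, a morphism is a Zariski-closed immersion as soon as its truncation is one. This applies to the diagonal of $f$ when $f_0$ is separated, in which case we call $f$ separated.

**Lemma 3.2.** *Let $i:Z\to X$ be a quasi-smooth Zariski-closed immersion. Every $z\in|Z|$ has an affinoid neighbourhood $\operatorname{Spec}C\subseteq X$ over which $i$ is given by $C\to C/^{\mathbf L}(t_1,\dots,t_n)$, where $n$ is the rank of $\mathcal N$ at $z$. Consequently $i_*1$ is dualizable.*

*Proof.* We may assume that $X=\operatorname{Spec}C$, $Z=\operatorname{Spec}B$, and $\mathcal N$ is free. By (C1), a basis of $\mathcal N$ lifts to elements $t_1,\dots,t_n$ of the fiber of $C\to B$. They give a factorization
$$C\to C':=C/^{\mathbf L}(t_1,\dots,t_n)\to B.$$
The map $B\otimes_{C'}\mathbf L_{C'/C}\to\mathbf L_{B/C}$ takes a basis to a basis, so $\mathbf L_{B/C'}=0$. By (C1) again, $J:=\ker(H^0C'\to H^0B)$ satisfies $J=J^2$, and is therefore generated by an idempotent. So $|\operatorname{Spec}C'|\setminus|Z|$ is closed in $|X|$. Shrinking $X$ to avoid this set makes $J=0$, and then $C'\simeq B$ by (C2).

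The last assertion follows because dualizability is local and $i_*1$ vanishes off $Z$. ∎

**3.2.** Let $X\to S$ be separated, with $S$ affinoid. A *chart* is an affinoid open $U\subseteq X$ with a Zariski-closed immersion $t:U\to S\times\mathbf D^n$ over $S$. Its *interior* is $U^\circ:=t^{-1}(S\times\mathring{\mathbf D}^n)$.

By Lemma 3.1, charts of $X_0\to S_0$ lift to charts of $X\to S$. So a separated morphism $X\to Y$ is Kiehl partially-proper exactly when $X_S$ is covered by interiors of charts for every affinoid $S\to Y$.

**Lemma 3.3.** *Let $f:X\to S$ be separated with $S$ affinoid, and let $(U,t)$ be a chart.*

*(i) The open $U^\circ$ is stable under specialization in $X$. Hence $\overline V\subseteq U$ for every quasi-compact open $V\subseteq U^\circ$. If interiors of charts cover $X$, then $X$ is taut.*

*(ii) If $f$ is smooth, then $t$ is quasi-smooth.*

*Proof.* (i): Factor the inclusion as $U^\circ\to U^\circ\times_SX\to X$. The first map is a closed immersion because $f$ is separated. The second is specializing because $U^\circ$, being closed in $S\times\mathring{\mathbf D}^n$, is partially proper over $S$. This proves the first claim, and (R2) gives the second. In particular $\overline V$ is quasi-compact. If interiors cover $X$, then every quasi-compact open is a finite union of such $V$.

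(ii): Locally, $\mathbf L_{U/S\times\mathbf D^n}[-1]$ is the fiber of a map $\mathcal O^n\to\mathbf L_{U/S}\simeq\mathcal O^d$. This map is surjective on $H^0$ by (C1). Near each point some $d\times d$ minor is therefore invertible, and the fiber is free of rank $n-d$. ∎

**Lemma 3.4.** *A partially proper étale morphism is Kiehl partially-proper.*

*Proof.* It suffices to treat a classical $f:X\to S$ with $S$ affinoid. Then $X$ is taut by (R1). Let $x\in X$ have rank one and put $y=f(x)$. By (R3), some affinoid neighbourhood $U$ of $x$ is finite over a Laurent domain
$$S'=\{|a_i|\leqslant1,\ |b_j|\geqslant1\}\subseteq S\quad\text{with}\quad |a_i(y)|<1<|b_j(y)|,$$
since such domains form a neighbourhood basis of $y$ in the Berkovich spectrum. Choose generators $c_l$ of the $\mathcal O(S')$-module $\mathcal O(U)$ of spectral norm less than $1$. The functions $a_i,b_j^{-1},c_l$ make $U$ a chart with $x\in U^\circ$. These interiors contain all rank one points, so they cover $X$ by Lemma 3.3(i) and (R2). ∎

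## 4. Quasi-compact supports

**4.1.** We begin with Theorem 1.1(ii).

**Proposition 4.1.** *A qcqs morphism $f:X\to Y$ lies in $E$, is prim, and satisfies $f_!\simeq f_*$ canonically.*

*Proof.* For the first two claims we may take $Y$ affinoid. Let $\pi:U\to X$ be the disjoint union of a finite affinoid cover. The Čech resolution writes $1_X$ as a finite limit of $\pi_*1$-modules, so $\pi_*1$ is descendable. By (S1) and (S2), both claims hold for $f$ once they hold for $\pi$. If $X$ is open in an affinoid, then $\pi$ is representable and we are done. In general, the base change of $\pi$ to any affinoid has as its source a quasi-compact open in an affinoid, so the case just treated applies to it.

By the formula in (S2), an equivalence $\Delta_!\simeq\Delta_*$ for the diagonal of a qcqs morphism $f$ induces one for $f$. The diagonal of $\Delta$ is an isomorphism on truncations, hence representable by Lemma 3.1. Applying the formula first to $\Delta$ and then to $f$ gives $f_!\simeq f_*$. ∎

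**4.2.** Let $i_U:U\to X$ be a quasi-compact open immersion, or the base change of one to an arbitrary sheaf. It is a prim monomorphism. So by (S2), $i_{U!}\simeq i_{U*}$, and this functor is fully faithful. Its image $\mathscr Q_U\subseteq\operatorname{QCoh}(X)$ is a stable subcategory closed under colimits. We write $\Gamma_U:=i_{U!}i_U^!$.

**Lemma 4.2** (Excision). *Let $X$ be taut, and let $V,U$ be quasi-compact opens with $\overline V\subseteq U$. There is a quasi-compact open immersion $W\to X$ such that:*

*(i) $i_V^*$ and $i_V^!$ vanish on $\mathscr Q_W$;*

*(ii) the cone of $\Gamma_{U'}M\to M$ lies in $\mathscr Q_W$, for every $M$ and every quasi-compact open $U'\supseteq U$.*

*Both properties persist after base change along any morphism of sheaves $X'\to X$.*

*Proof.* Choose a quasi-compact open $O\supseteq\overline U$. The set $O\setminus U$ is quasi-compact, so there is a quasi-compact open $W_1$ with $O\setminus U\subseteq W_1\subseteq O\setminus\overline V$. Put $W:=W_1\cup(X\setminus\overline U)$. The inclusion of $W$ is quasi-compact, as one sees on the cover $X=O\cup(X\setminus\overline U)$. Moreover
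$$V\cap W=\emptyset,\qquad U\cup W=X.$$
The rest of the proof uses only these two relations, which survive base change.

(i): By base change, $i_V^*i_{W!}=0$ and $i_V^!i_{W*}=0$.

(ii): For $M\in\mathscr Q_{U'}$ the cone is zero. For $M\in\mathscr Q_W$, base change gives $\Gamma_{U'}M\in\mathscr Q_{U'\cap W}\subseteq\mathscr Q_W$. A general $M$ is an extension of objects of these two kinds. Indeed, by Mayer–Vietoris for $X=U'\cup W$, the fiber of $M\to i_{U'*}i_{U'}^*M$ lies in $\mathscr Q_W$. ∎

**Theorem 4.3.** *The quasi-compact opens of a taut space form a universal $!$-cover. Hence $f:X\to Y$ lies in $E$ whenever $X_S$ is taut for all affinoid $S\to Y$, and in particular whenever $f$ is taut.*

*Proof.* Let $X$ be taut. Its quasi-compact opens form a directed poset, which is cofinal in the sieve that they generate. So we must show that
$$\operatorname{QCoh}(X)\to\lim_U\operatorname{QCoh}(U),\qquad M\mapsto(i_U^!M)_U,$$
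is an equivalence. An object of the limit is a compatible family $M_U\in\mathscr Q_U$ with $M_U\simeq\Gamma_UM_{U'}$ for $U\subseteq U'$. The left adjoint sends it to $\operatorname{colim}M_U$. Fix a quasi-compact open $V$, and choose $U$ and $W$ as in Lemma 4.2.

The cone of the counit $\operatorname{colim}_{U'\supseteq U}\Gamma_{U'}M\to M$ lies in $\mathscr Q_W$, so it vanishes on $V$. As $V$ is arbitrary, the counit is an equivalence.

Likewise, the cone of $M_U\to\operatorname{colim}_{U'\supseteq U}M_{U'}$ is the colimit of the cones of $\Gamma_UM_{U'}\to M_{U'}$, so it lies in $\mathscr Q_W$. Applying $\Gamma_V$ gives $M_V\simeq\Gamma_V\operatorname{colim}M_{U'}$. So the unit is an equivalence.

The same argument applies to the pulled-back family on any sheaf $X'\to X$, so the cover is universal. The remaining claims follow from (S1), Proposition 4.1 and (R1). ∎

## 5. Suave morphisms

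**5.1.** For $f\in E$, the projection formula gives a natural map
$$\theta^f_N:f^!1\otimes f^*N\to f^!N.$$
For a map of affinoid algebras $A\to B$, it is the evident map $\underline{\operatorname{Hom}}_A(B,A)\otimes_AN\to\underline{\operatorname{Hom}}_A(B,N)$.

**Lemma 5.1.** *Let $f:X\to Y$ lie in $E$, and suppose that $\theta^{f_S}$ is an equivalence for every affinoid $S\to Y$. Then $f^!$ commutes with arbitrary base change, and $f$ is suave.*

*Proof.* By hypothesis $f_S^!$ preserves colimits. Comparing $\theta_{M\otimes N}$ with $\theta_M\otimes N$ shows that its lax $\operatorname{QCoh}(S)$-linear structure is strict. So $f_{S!}\dashv f_S^!$ is an adjunction of presentable $\operatorname{QCoh}(S)$-modules.

For $S'=\operatorname{Spec}A'\to S$ we have $\operatorname{QCoh}(X_{S'})=\operatorname{Mod}_{A'}\operatorname{QCoh}(X_S)$, by descent from the affinoid case. By base change and the projection formula, $f_{S'!}$ is obtained from $f_{S!}$ by applying $-\otimes_{\operatorname{QCoh}(S)}\operatorname{QCoh}(S')$. This operation preserves linear adjunctions, so $f_S^!$ commutes with base change along $S'\to S$.

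For any sheaf $Y'\to Y$, including $Y$ itself, $f_{Y'!}$ is the limit of the $f_{S!}$ over affinoids $S\to Y'$. We have just seen that their right adjoints commute with the transition functors. Hence $f_{Y'}^!$ is computed termwise [Lur17, Corollary 4.7.4.18], which proves the first claim. For the second, take $Y'=X$ and use (S3). ∎

**Corollary 5.2.** *A quasi-smooth Zariski-closed immersion $i$ is suave, and $i^!$ commutes with base change.*

*Proof.* Over an affinoid, $i$ is given by a map $A\to B$ with $B$ a dualizable $A$-module (Lemma 3.2). So Lemma 5.1 applies. ∎

**5.2.** The next lemma is the analytic core of the proof.

**Lemma 5.3.** *Let $S=\operatorname{Spec}A$, and let $p:S\times\mathbf D^n\to S$ be the projection. Then $\theta^p$ restricts to an equivalence on $S\times\mathring{\mathbf D}^n$.*

*Proof.* *Step 1.* Put $R=K\langle T\rangle$ and $R^\vee=\underline{\operatorname{Hom}}_K(R,K)$. We claim that for every $M\in\mathscr V$, the cone of the $R$-linear map
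$$R^\vee\otimes_KM\to\underline{\operatorname{Hom}}_K(R,M)\tag{1}$$
lies in the full subcategory of $K\langle T^{\pm1}\rangle$-modules.

That subcategory is closed under shifts and colimits. Both sides of (1) preserve colimits in $M$, because $R\otimes-$ preserves the compact generators. So we may take $M=c_0(I)$. Then (1) is the isometric inclusion
$$c_0(I,\ell^\infty(\mathbf N))\subseteq\ell^\infty(\mathbf N,c_0(I))$$
of compact operators into bounded operators, and its cone is the quotient Banach space $Q$.

The element $T$ acts by the left shift $(m_0,m_1,\dots)\mapsto(m_1,m_2,\dots)$. The right shift $\rho$ is an isometry preserving the subspace. We have $T\rho=1$, while $1-\rho T$ sends a sequence to $(m_0,0,0,\dots)$, which lies in the subspace. So $T$ is invertible on $Q$, and both $T$ and $T^{-1}$ have norm at most $1$. This makes $Q$ a Banach $K\langle T^{\pm1}\rangle$-module.

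*Step 2.* Put $R_k=K\langle T_k\rangle$ and $P=A\langle T_1,\dots,T_n\rangle$. For an $A$-module $N$, consider the $P$-linear map
$$\sigma_N:R_1^\vee\otimes_K\dots\otimes_KR_n^\vee\otimes_KN\to\underline{\operatorname{Hom}}_K(R_1\otimes_K\dots\otimes_KR_n,N)=p^!N.$$
It is a composite of $n$ maps. The one with index $k$ is obtained from (1), for $R_k$ and $M=\underline{\operatorname{Hom}}_K(R_{k+1}\otimes\dots\otimes R_n,N)$, by tensoring with $R_1^\vee\otimes\dots\otimes R_{k-1}^\vee$. By Step 1, its cone is pushed forward from $\{|T_k|=1\}$, which misses the open polydisk. So $\sigma_N$ is an equivalence on $S\times\mathring{\mathbf D}^n$.

Finally, $\sigma_N=\theta^p_N\circ(\sigma_A\otimes_AN)$, so the same holds for $\theta^p_N$. ∎

**Theorem 5.4.** *A smooth and Kiehl partially-proper morphism $f$ is suave, and $f^!$ commutes with base change.*

*Proof.* By Lemma 3.3(i) and Theorem 4.3, $f\in E$. By Lemma 5.1, it suffices to show that $\theta^f$ is an equivalence when the target is an affinoid $S=\operatorname{Spec}A$. We may check this on a quasi-compact open $V\subseteq U^\circ$, where $(U=\operatorname{Spec}B,t)$ is a chart. Put $g:=f|_U=pt$, with $p$ and $P$ as in Lemma 5.3.

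The counit of $i_{U!}\dashv i_U^!$ gives a square
$$\begin{array}{ccc}
i_{U!}g^!1\otimes f^*N&\xrightarrow{\ i_{U!}\theta^g_N\ }&i_{U!}g^!N\\
\downarrow&&\downarrow\\
f^!1\otimes f^*N&\xrightarrow{\ \theta^f_N\ }&f^!N.
\end{array}$$
It commutes because both composites are adjoint to $g_!g^!1\otimes N\to N$. Since $\overline V\subseteq U$, the vertical maps are equivalences on $V$ by Lemma 4.2. It remains to treat $\theta^g$.

By Lemmas 3.3(ii) and 3.2, $B$ is a dualizable $P$-module. Hence
$$t_*g^!N=\underline{\operatorname{Hom}}_P(B,p^!N)=B^\vee\otimes_Pp^!N,\qquad t_*\theta^g_N=B^\vee\otimes_P\theta^p_N.$$
By Lemma 5.3, the last map is an equivalence on $S\times\mathring{\mathbf D}^n$. Pushforward along a representable morphism is conservative and commutes with base change. So $\theta^g_N$ is an equivalence on $U^\circ\supseteq V$. ∎

## 6. Duality

**6.1.** Fix $n\geqslant0$. Call a map $C\to B$ *$n$-Koszul* if it is equivalent to $C\to C/^{\mathbf L}(t_1,\dots,t_n)$ for some $t_1,\dots,t_n$. This is a property: the $t_k$ are not part of the data. The next lemma concerns abstract animated algebras. In it, $B$-modules are regarded as $B\otimes_CB$-modules through the multiplication map.

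**Lemma 6.1.** *For $n$-Koszul maps $C\to B$ of animated $K$-algebras, there is a functorial morphism of $B\otimes_CB$-modules*
$$e:\Lambda^n_B(\mathbf L_{B/C}[-1])[n]\to B\otimes_CB.$$
*For $K[t_1,\dots,t_n]\to K$, it is an isomorphism on $H^{-n}$.*

*Proof.* Consider the $\infty$-category of all maps $C\to B$ that are surjective on $H^0$, and write $I$ for the fiber. It is freely generated under sifted colimits by the *polynomial pairs*
$$K[x_1,\dots,x_a,t_1,\dots,t_b]\to K[x_1,\dots,x_a].$$
Indeed, these corepresent the functors $C^a\times I^b$, which preserve sifted colimits and are jointly conservative; see [Mao21, §3].

For a polynomial pair, $\mathbf L_{B/C}[-1]=I/I^2=\operatorname{Tor}_1^C(B,B)$, and $\operatorname{Tor}^C_*(B,B)$ is the exterior algebra on this module. Truncation therefore gives a natural diagram of $B\otimes_CB$-modules
$$\Lambda^n_B(\mathbf L_{B/C}[-1])[n]\xleftarrow{\ u\ }F\xrightarrow{\ v\ }B\otimes_CB,\qquad F:=\tau^{\leqslant-n}(B\otimes_CB).$$
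The two outer terms preserve sifted colimits in the pair. Extending $F$ by sifted colimits, we obtain such a diagram for every pair.

For a polynomial pair with $b=n$, the Tor groups above degree $n$ vanish, so $u$ is an equivalence. Every $n$-Koszul pair is a sifted colimit of such pairs. To see this, write $C$ as a sifted colimit of finitely generated polynomial algebras over $K[t_1,\dots,t_n]$, and divide each term by $(t_1,\dots,t_n)$. So $u$ is an equivalence for all $n$-Koszul pairs, and we set $e:=vu^{-1}$. ∎

**Proposition 6.2.** *Let $i:Z\to X$ be a quasi-smooth Zariski-closed immersion of derived rigid spaces, with conormal sheaf $\mathcal N$ of rank $n$. There is a canonical equivalence, compatible with base change,*
$$\mu:\det\mathcal N[n]\otimes i^!1\xrightarrow{\ \sim\ }1_Z.$$

*Proof.* *Step 1: construction.* Let $q_1,q_2:Z\times_XZ\to Z$ be the projections and $\delta$ the diagonal. The affinoids $S=\operatorname{Spec}C\to X$ over which $i$ is given by an $n$-Koszul map $C\to B$ form a sieve. By Lemma 3.2, $i$ factors through the subsheaf of $X$ that this sieve generates. Therefore
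$$\operatorname{QCoh}(Z\times_XZ)=\lim_S\operatorname{Mod}_{B\otimes_CB}\mathscr V.$$

For such $S$, the exact functor $R\operatorname{Hom}(K,-)$ preserves Koszul complexes. So $\underline C\to\underline B$ is $n$-Koszul, and the natural map $C\otimes_{\underline C}\underline B\to B$ is an equivalence. Extending scalars along $\underline C\to C$ in Lemma 6.1 gives maps
$$\det(\mathbf L_{B/C}[-1])[n]\to B\otimes_CB,$$
functorial in $S$. Together they define a morphism $e:\delta_*\det\mathcal N[n]\to1$ on $Z\times_XZ$.

Tensor $e$ with $q_2^*i^!1$, push forward along $q_1$, and apply the counit $i_*i^!1\to1$. This yields
$$\mu:\det\mathcal N[n]\otimes i^!1\to q_{1*}q_2^*i^!1\simeq i^*i_*i^!1\to1_Z.$$
Each step commutes with base change, by the functoriality of $e$ and Corollary 5.2.

*Step 2: invertibility.* We may work over one $S$ and choose $t_1,\dots,t_n$. By the functoriality of $e$ and the dualizability of the Koszul complex, $\mu$ is obtained by extension of scalars from the same composite for $C_0:=K[t_1,\dots,t_n]\to K$. Since $\operatorname{Hom}_{C_0}(K,C_0)\simeq K[-n]$, that composite is
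$$K[n]\otimes_KK[-n]\xrightarrow{\ e\otimes1\ }K\otimes_{C_0}\operatorname{Hom}_{C_0}(K,C_0)\to K.$$

The first arrow is an isomorphism on $H^0$ by Lemma 6.1. For the second, represent $\operatorname{Hom}_{C_0}(K,C_0)$ by the dual Koszul complex, in degrees $0,\dots,n$. The counit is the projection onto its degree zero term $C_0$. All differentials vanish after applying $K\otimes_{C_0}-$, so the second arrow is also an isomorphism on $H^0$. The source and target of the composite are concentrated in degree zero, so it is an equivalence. ∎

**6.2.** We can now finish the proof of Theorem 1.1. Parts (i), (ii) and (iii) are Theorem 4.3, Proposition 4.1 and Corollary 5.2.

*Proof of Theorem 1.1(v).* By Theorem 5.4, $f$ is suave, so it remains to compute $f^!1$. Since $f$ is separated, $\Delta:X\to X\times_YX$ is a Zariski-closed immersion. Transitivity for $p_2\Delta=\operatorname{id}$, together with base change, identifies its conormal sheaf with $\mathbf L_{X/Y}$. So $\Delta$ is quasi-smooth, and hence suave. Applying (S3) to $f$ and then to $\Delta$ gives
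$$1_X\simeq\Delta^!p_2^!1\simeq\Delta^!p_1^*f^!1\simeq\Delta^!1\otimes f^!1.$$
Tensor with $\det(\mathbf L_{X/Y})[d]$ and apply Proposition 6.2 to $\Delta$. We obtain
$$\det(\mathbf L_{X/Y})[d]\simeq f^!1.$$
Every equivalence used is canonical and compatible with base change in $Y$. ∎

*Proof of Theorem 1.1(iv).* An étale morphism is smooth of dimension $0$. If it is partially proper, then it is Kiehl partially-proper by Lemma 3.4. The determinant of the zero bundle is the unit object, so (v) gives $f^!\simeq f^*$. ∎
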